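\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm,includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphprop}[alphthm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{stdassump}{Standing assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\act}{\curvearrowright}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\fol}{F\o{}lner}

\begin{document}

\title[The structure theorem for strongly ergodic actions]{A short proof of the structure theorem for strongly ergodic actions}
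\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the structure theorem of Li, Vigolo and Zhang, which characterises strong ergodicity in terms of domains of expansion and of asymptotic expansion. We first describe domains of asymptotic expansion by means of almost invariant sequences. This deals with all large sets at once, so that the usual maximality argument is needed only for small sets. Finite and infinite measures are treated together, and no Radon--Nikodym derivative appears.
\end{abstract}

\maketitle

\noindent\textit{Mathematics Subject Classification (2020): 37A15, 37A30. Secondary: 05C48.}\\
\textit{Keywords: strong ergodicity; domain of expansion; asymptotic expansion in measure; \fol{} sets.}

\section{Introduction}

This paper concerns the structure of \emph{strongly ergodic} actions, a class that goes back to Connes--Weiss and Schmidt \cite{CW80,Sch80,Sch81}. A probability measure-preserving action with spectral gap is strongly ergodic, and Schmidt showed that the converse fails. Marrakchi \cite{Mar18} proved that it does hold locally: a strongly ergodic measure-preserving action has \emph{local spectral gap}, in the sense of \cite{BIG17}, with respect to a suitable subset.

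Li, Vigolo and Zhang \cite{LVZ} placed this phenomenon in a geometric framework, building on expansion in measure \cite{Vig19,GMP} and on asymptotic expanders \cite{LNSZ,KLVZ}. Their main result is a structure theorem for measure-class-preserving actions on $\sigma$-finite spaces, which underlies their later work on Roe algebras \cite{LVZ2}. Our purpose is to give a short and self-contained proof of that theorem.

\subsection{The structure theory for asymptotic expansion}
Let a countable group $\Gamma$ act measurably on a $\sigma$-finite measure space $(X,\nu)$, and fix a probability measure $\mu$ equivalent to $\nu$. A sequence $(C_n)$ of subsets of $X$ is \emph{almost invariant} if $\mu(\gamma C_n\sd C_n)\to0$ for every $\gamma\in\Gamma$. We call it \emph{trivial on} a set $W\subseteq X$ if
\begin{equation}\label{eq:trivial}
 \min\{\mu(W\cap C_n),\ \mu(W\sm C_n)\}\longrightarrow 0 .
\end{equation}
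The action is \emph{strongly ergodic} if every almost invariant sequence is trivial on $X$. A \emph{domain} is a set of positive finite $\nu$-measure. An \emph{exhaustion} of $W$ is an increasing sequence of subsets of $W$ whose union is conull in $W$.

\begin{defn}[\cite{GMP,LVZ}]\label{def:domains}
A domain $Y$ is a \emph{domain of expansion} if there are $c>0$ and a finite set $S\subseteq\Gamma$ such that
\begin{equation}\label{eq:expansion}
 \nu\big((S\cdot A)\cap Y\big)>(1+c)\,\nu(A)
\end{equation}
whenever $A\subseteq Y$ and $0<\nu(A)\le\frac12\nu(Y)$. It is a \emph{domain of asymptotic expansion} if for each $\alpha\in(0,\frac12]$ there are $c>0$ and a finite set $S$ such that \eqref{eq:expansion} holds whenever $A\subseteq Y$ and $\alpha\nu(Y)\le\nu(A)\le\frac12\nu(Y)$.
\end{defn}

\begin{alphthm}[{\cite[Theorem A]{LVZ}}]\label{thm:A}
For a measure-class-preserving action of a countable discrete group on a $\sigma$-finite measure space $(X,\nu)$, the following are equivalent:
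\begin{enumerate}[\rm(1)]
 \item the action is strongly ergodic;
 \item $X$ has an exhaustion by domains of expansion;
 \item every domain is a domain of asymptotic expansion;
 \item the action is ergodic and there is a domain of expansion;
 \item[\rm(4$'$)] the action is ergodic and there is a domain of asymptotic expansion.
\end{enumerate}
\end{alphthm}

Our proof starts from the following local criterion.

\begin{alphprop}\label{prop:B}
For any measurable action, a domain $Y$ is a domain of asymptotic expansion if and only if every almost invariant sequence is trivial on $Y$.
\end{alphprop}

The equivalence of (1), (3) and (4$'$) follows in a few lines. Moreover, once (3) is known, large subsets expand in \emph{every} domain. To prove (2) it is therefore enough to find domains whose \emph{small} subsets expand. Deleting a maximal \fol{} set produces such domains, and expansion of small sets passes to finite unions by the pigeonhole principle. Taking unions gives the exhaustion.

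The same argument shows that (1), (2) and (3) remain equivalent for actions that do not preserve the measure class (Corollary~\ref{cor:general}). For finite measures, \cite{LVZ} has this with asymptotic expansion in place of (1). We also recover the two quantitative versions of (2) given there (Corollaries~\ref{cor:constant} and~\ref{cor:fg}).

\subsection{Earlier proofs}
The deletion of a maximal \fol{} set is not our idea. It is used in \cite{HMV19,Mar18} and in \cite{KLVZ,LVZ}, and for finite graphs it is a standard way to pass from expansion in one range of sizes to expansion at all smaller sizes (see \cite{Kri19}). We reprove the version we need in Lemma~\ref{lem:delete}. The simplification lies in the rest of the proof.

In \cite{LVZ} the theorem is first proved for probability spaces. The complement of the \fol{} set is shown to expand up to half of its own measure, which requires estimates near that threshold. To reach infinite measures, the \fol{} set is chosen relative to an exceptional set, outside of which a Radon--Nikodym derivative is bounded above and below. The argument also relies on six lemmas about domains of (asymptotic) expansion. They treat sets of more than half the measure, changes of measure, subsets, amplification of the constant, unions and translates \cite[Lemmas 3.8--3.10, 3.12, 3.14, 4.8]{LVZ}. Here the probability case, the threshold estimates and the relative \fol{} sets disappear, and Proposition~\ref{prop:B} and one pigeonhole inequality take the place of the six lemmas. In exchange, we do not track how the expansion parameters change on passing to a subset. Theorem~\ref{thm:A} makes no assertion about this.

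Two other proofs are close to ours. Marrakchi's argument \cite{Mar18} is short, but its application to actions concerns invariant measures and yields a single set with local spectral gap, rather than (2) or (3). Lu, Wang and Zhang \cite{LWZ} streamline the method of \cite{LVZ} and extend it to groupoids. Their structure theorem is for probability measures, does not ask the exhaustion to be increasing, and is prepared by versions of the lemmas on large sets and on subsets.

Proposition~\ref{prop:B} localises \cite[Proposition 3.5]{LVZ}, which is the case $Y=X$ for measure-class-preserving actions. It is a form of the familiar principle that strong ergodicity of an ergodic equivalence relation can be tested on its restriction to a non-null set. Its proof uses the classical device of choosing a thin shell among many.

\medskip
\emph{Organisation of the paper.}
Section~\ref{sec:prelims} fixes notation. Proposition~\ref{prop:B} is proved in Section~\ref{sec:asymptotic} and Theorem~\ref{thm:A} in Section~\ref{sec:structure}. The refinements are collected in Section~\ref{sec:refinements}, which is not needed for the main theorem.

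\section{Preliminaries}\label{sec:prelims}

\begin{stdassump}
The measure $\nu$ is non-zero and $\sigma$-finite, all subsets of $X$ are measurable, and $\Gamma\act X$ is a measurable action. It preserves the measure class only where we say so.
\end{stdassump}

\subsection{Measure spaces}
Recall that if a finite measure $\lambda$ is absolutely continuous with respect to a measure $\lambda'$, then $\lambda'(A_n)\to0$ implies $\lambda(A_n)\to0$. In particular, almost invariance and triviality do not depend on the choice of $\mu$. We also obtain:
\begin{enumerate}[(M1)]
 \item for subsets $A_n$ of a fixed domain, $\mu(A_n)\to0$ if and only if $\nu(A_n)\to0$;
 \item for a measure-class-preserving action, $\mu(A_n)\to0$ implies $\mu(\gamma A_n)\to0$ for each $\gamma\in\Gamma$.
\end{enumerate}
Replacing $W$ by a subset $W'$ does not increase the minimum in \eqref{eq:trivial}, and lowers it by at most $\mu(W\sm W')$. Hence:
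\begin{enumerate}[(M1)]
 \setcounter{enumi}{2}
 \item a sequence that is trivial on $W$ is trivial on every subset of $W$, and a sequence that is trivial on each term of an exhaustion of $W$ is trivial on $W$.
\end{enumerate}
Neither almost invariance nor triviality is affected if some of the sets $C_n$ are replaced by their complements.

\subsection{Expansion in measure}
Enlarging $S$ preserves \eqref{eq:expansion}, so we always take finite sets $S\subseteq\Gamma$ to contain the identity. For $A\subseteq Y$ put
\[
 \partial^Y_SA\coloneqq\big((S\cdot A)\cap Y\big)\sm A .
\]
Then \eqref{eq:expansion} reads $\nu(\partial^Y_SA)>c\,\nu(A)$.

\begin{defn}
Let $I\subseteq(0,\infty)$ be an interval. A set $Y$ of finite measure is \emph{$(c,S)$-expanding on $I$} if $\nu(\partial_S^YA)>c\,\nu(A)$ for all $A\subseteq Y$ with $\nu(A)\in I$. It is \emph{expanding on $I$} if this holds for some $c>0$ and some finite $S$.
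\end{defn}

Thus a domain $Y$ is a domain of expansion when it is expanding on $(0,\frac12\nu(Y)]$, and a domain of asymptotic expansion when it is expanding on $[a,\frac12\nu(Y)]$ for every $a>0$. A set that is expanding on two overlapping intervals is expanding on their union: take the smaller constant and the union of the two finite sets.

\section{Asymptotic expansion in measure}\label{sec:asymptotic}

We prove Proposition~\ref{prop:B} in a slightly more precise form.

\begin{prop}\label{prop:criterion}
For a domain $Y$, the following are equivalent:
\begin{enumerate}[\rm(i)]
 \item $Y$ is a domain of asymptotic expansion;
 \item every almost invariant sequence is trivial on $Y$;
 \item for all $a>0$ and $c\in(0,1)$ there is a finite $S$ such that $Y$ is $(c,S)$-expanding on $[a,\frac12\nu(Y)]$.
\end{enumerate}
\end{prop}

\begin{proof}
``(i)$\Rightarrow$(ii)'': Suppose that $(C_n)$ is almost invariant and not trivial on $Y$. By (M1), after passing to a subsequence and taking complements, the sets $A_n\coloneqq C_n\cap Y$ satisfy $a\le\nu(A_n)\le\frac12\nu(Y)$ for some $a>0$. For every finite $S$ we have
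\[
 \partial_S^YA_n\subseteq Y\cap\bigcup_{s\in S}(sC_n\sm C_n),
\]
so $\nu(\partial_S^YA_n)\to0$ by (M1). Hence $Y$ is not expanding on $[a,\frac12\nu(Y)]$.

``(ii)$\Rightarrow$(iii)'': Suppose that (iii) fails for some $a$ and $c$. Let $S_1\subseteq S_2\subseteq\cdots$ be finite symmetric sets with union $\Gamma$. For each $n$ there is $A_n\subseteq Y$ with
\[
 a\le\nu(A_n)\le\tfrac12\nu(Y)
 \qquad\text{and}\qquad
 \nu\big((S_n^{2n}\cdot A_n)\cap Y\big)\le(1+c)\,\nu(A_n).
\]
The $n$ shells $(S_n^{2j+2}\cdot A_n)\sm(S_n^{2j}\cdot A_n)$, $0\le j<n$, are disjoint, so one of them has $\mu$-measure at most $1/n$. For this $j$, put $C_n\coloneqq S_n^{2j+1}\cdot A_n$. If $\gamma\in S_n$, then $C_n$ and $\gamma C_n$ both contain $S_n^{2j}\cdot A_n$ and both lie in $S_n^{2j+2}\cdot A_n$. Therefore $\mu(\gamma C_n\sd C_n)\le1/n$, and $(C_n)$ is almost invariant. But $A_n\subseteq C_n\subseteq S_n^{2n}\cdot A_n$ gives
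\[
 a\le\nu(C_n\cap Y)\le\tfrac{1+c}{2}\,\nu(Y),
\]
so $(C_n)$ is not trivial on $Y$, again by (M1).

``(iii)$\Rightarrow$(i)'' is immediate.
\end{proof}

\section{The structure theorem for strongly ergodic actions}\label{sec:structure}

\subsection{Maximal \fol{} sets}
The first lemma produces expansion of small sets, and the second shows that it survives finite unions.

\begin{lem}\label{lem:delete}
Let $a,b>0$ and let $D$ be a domain that is $(c,S)$-expanding on $[a,a+b]$. Then some $E\subseteq D$ with $\nu(D\sm E)<a$ is $(c,S)$-expanding on $(0,b]$.
\end{lem}

\begin{proof}
Call $F\subseteq D$ a \emph{\fol{} set} if $\nu(F)\le a+b$ and $\nu(\partial_S^DF)\le c\,\nu(F)$. By hypothesis, every \fol{} set has measure less than $a$. The second condition says that $\nu((S\cdot F)\cap D)\le(1+c)\nu(F)$, so the union of an increasing sequence of \fol{} sets is \fol. Starting from $F_0=\emptyset$, choose a \fol{} set $F_n\supseteq F_{n-1}$ whose measure is within $1/n$ of the supremum over all such choices. Then $F\coloneqq\bigcup_nF_n$ is \fol, and no \fol{} set containing $F$ has larger measure.

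Put $E\coloneqq D\sm F$, and let $A\subseteq E$ satisfy $0<\nu(A)\le b$. The set $F\cup A$ has measure at most $a+b$ and is not \fol. Since $\partial_S^D(F\cup A)\subseteq\partial_S^DF\cup\partial_S^EA$, we get
\[
 c\,\nu(F)+c\,\nu(A)<\nu\big(\partial_S^D(F\cup A)\big)\le c\,\nu(F)+\nu(\partial_S^EA).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:union}
If $E_j$ is $(c_j,S_j)$-expanding on $(0,b]$ for $1\le j\le n$, then $Y\coloneqq\bigcup_jE_j$ is $(c,S)$-expanding on $(0,b]$, where $c\coloneqq\frac1n\min_jc_j$ and $S\coloneqq\bigcup_jS_j$.
\end{lem}

\begin{proof}
Given $A\subseteq Y$ with $0<\nu(A)\le b$, choose $j$ with $\nu(A\cap E_j)\ge\nu(A)/n$. Then $\partial_S^YA$ contains $\partial_{S_j}^{E_j}(A\cap E_j)$, whose measure exceeds $c_j\nu(A)/n$.
\end{proof}

\subsection{Structure theorem for general measure spaces}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
``(1)$\Rightarrow$(3)'': By (M3), every almost invariant sequence is trivial on every domain. Apply Proposition~\ref{prop:criterion}.

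``(3)$\Rightarrow$(2)'': Take an exhaustion $(D_n)$ of $X$ by domains and put $b\coloneqq\frac14\nu(D_1)$. As $\frac bn+b\le\frac12\nu(D_n)$, condition (3) shows that $D_n$ is expanding on $[\frac bn,\frac bn+b]$. Lemma~\ref{lem:delete} gives $E_n\subseteq D_n$ with $\nu(D_n\sm E_n)<\frac bn$ that is expanding on $(0,b]$. Put
\[
 Y_n\coloneqq E_1\cup\dots\cup E_n\subseteq D_n .
\]
These are increasing domains, and they exhaust $X$ because $\nu(D_m\sm Y_n)<\frac bn$ for all $n\ge m$. Each $Y_n$ is expanding on $(0,b]$ by Lemma~\ref{lem:union}, and on $[b,\frac12\nu(Y_n)]$ by (3). So it is a domain of expansion.

``(2)$\Rightarrow$(1)'': By Proposition~\ref{prop:criterion}, an almost invariant sequence is trivial on each term of the exhaustion. By (M3) it is trivial on $X$.

``(1)$\Rightarrow$(4)$\Rightarrow$(4$'$)'': An invariant set, viewed as a constant sequence, is almost invariant, so (1) implies ergodicity. We have already seen that (1) implies (2), which supplies a domain of expansion. Every domain of expansion is a domain of asymptotic expansion.

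``(4$'$)$\Rightarrow$(1)'': Let $Y$ be a domain of asymptotic expansion and let $(C_n)$ be almost invariant. By Proposition~\ref{prop:criterion}, after taking complements we may assume that $\mu(C_n\cap Y)\to0$. For each $\gamma\in\Gamma$ we have
\[
 C_n\cap\gamma Y\subseteq\gamma(C_n\cap Y)\cup(C_n\sm\gamma C_n),
\]
so $\mu(C_n\cap\gamma Y)\to0$ by (M2). Hence $\limsup_n\mu(C_n)\le\mu(X\sm S\cdot Y)$ for every finite $S$. By ergodicity $\Gamma\cdot Y$ is conull, so the right-hand side can be made arbitrarily small. Thus $\mu(C_n)\to0$.
\end{proof}

\section{Refinements of the structure theorem}\label{sec:refinements}

\subsection{Arbitrary measurable actions}
Preservation of the measure class was used only in ``(4$'$)$\Rightarrow$(1)''. Let us keep the same definition of strong ergodicity for actions that are merely measurable. Together with Theorem~\ref{thm:A}, the next statement contains \cite[Theorems 4.6 and 4.9]{LVZ}.

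\begin{cor}\label{cor:general}
For any measurable action on a $\sigma$-finite measure space, conditions {\rm(1)}, {\rm(2)} and {\rm(3)} are equivalent to one another and to each of the following:
\begin{enumerate}[\rm(1)]
 \setcounter{enumi}{4}
 \item $X$ has an exhaustion by domains of asymptotic expansion;
 \item every domain has an exhaustion by domains of expansion.
\end{enumerate}
If $\nu$ is finite, they hold if and only if the action is asymptotically expanding in measure, that is, $X$ is a domain of asymptotic expansion.
\end{cor}

\begin{proof}
The proof above gives (1)$\Rightarrow$(3)$\Rightarrow$(2)$\Rightarrow$(5)$\Rightarrow$(1). For (3)$\Rightarrow$(6), repeat the proof of (3)$\Rightarrow$(2) with every $D_n$ equal to the given domain. The implication (6)$\Rightarrow$(3) follows from Proposition~\ref{prop:criterion} and (M3). The last assertion is Proposition~\ref{prop:criterion} for $Y=X$.
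\end{proof}

\subsection{The expansion constant}
The constant of the domains in (2) can be prescribed, as in \cite[Lemma 3.12 and Corollary 4.7]{LVZ}.

\begin{cor}\label{cor:constant}
If $Y$ is a domain of expansion and $c\in(0,1)$, then $Y$ is $(c,S)$-expanding on $(0,\frac12\nu(Y)]$ for some finite $S$.
\end{cor}

\begin{proof}
Proposition~\ref{prop:criterion}(iii) covers the interval $[\frac14\nu(Y),\frac12\nu(Y)]$. Let $(c_0,S_0)$ witness that $Y$ is a domain of expansion, and choose $k$ with $(1+c_0)^k\ge2$. Given $A\subseteq Y$ with $0<\nu(A)\le\frac14\nu(Y)$, apply the map $B\mapsto(S_0\cdot B)\cap Y$ to it $k$ times. Either the measure exceeds $\frac12\nu(Y)$ at some stage, or each step multiplies it by at least $1+c_0$. In both cases $\nu((S_0^k\cdot A)\cap Y)\ge2\nu(A)>(1+c)\nu(A)$.
\end{proof}

\subsection{Actions by finitely generated groups}
One can instead prescribe the finite set, as in \cite[Corollary 4.12]{LVZ}.

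\begin{cor}\label{cor:fg}
Let $S\ni1$ be a finite symmetric generating set of $\Gamma$. A measure-class-preserving action on a probability space $(X,\nu)$ is strongly ergodic if and only if $X$ has an exhaustion by domains $Y_n$ such that $Y_n$ is $(c_n,S)$-expanding on $(0,\frac12\nu(Y_n)]$ for some $c_n>0$.
\end{cor}

\begin{proof}
Such an exhaustion implies strong ergodicity by Theorem~\ref{thm:A}. Conversely, assume strong ergodicity, take $\mu=\nu$ and fix $a\in(0,\frac14]$. We claim that $X$ is $(c,S)$-expanding on $[a,a+\frac12]$ for some $c>0$. Otherwise there are sets $A_n$ with $a\le\nu(A_n)\le\frac34$ and $\nu(\partial_S^XA_n)\to0$. For $s\in S$ and $\gamma\in\Gamma$ we have
\[
 sA_n\sd A_n\subseteq\partial_S^XA_n\cup s\,\partial_S^XA_n,
 \qquad
 \gamma sA_n\sd A_n\subseteq\gamma(sA_n\sd A_n)\cup(\gamma A_n\sd A_n).
\]
By (M2) and induction on word length, $(A_n)$ is almost invariant. It is not trivial on $X$, and this contradiction proves the claim.

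Now apply Lemma~\ref{lem:delete} with $D=X$, $a=\frac1{4n}$ and $b=\frac12$ to obtain sets $E_n$. The unions $Y_n\coloneqq E_1\cup\dots\cup E_n$ exhaust $X$, and by Lemma~\ref{lem:union} each is $(c_n,S)$-expanding on $(0,\frac12]$ for some $c_n>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIG17} R.~Boutonnet, A.~Ioana and A.~Salehi Golsefidy, \emph{Local spectral gap in simple Lie groups and applications}, Invent. Math. 208 (2017), 715--802.

\bibitem{CW80} A.~Connes and B.~Weiss, \emph{Property T and asymptotically invariant sequences}, Israel J. Math. 37 (1980), 209--210.

\bibitem{GMP} \L.~Grabowski, A.~M\'ath\'e and O.~Pikhurko, \emph{Measurable equidecompositions for group actions with an expansion property}, arXiv:1601.02958.

\bibitem{HMV19} C.~Houdayer, A.~Marrakchi and P.~Verraedt, \emph{Strongly ergodic equivalence relations: spectral gap and type III invariants}, Ergodic Theory Dynam. Systems 39 (2019); arXiv:1704.07326.

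\bibitem{KLVZ} A.~Khukhro, K.~Li, F.~Vigolo and J.~Zhang, \emph{On the structure of asymptotic expanders}, Adv. Math. 393 (2021), 108073.

\bibitem{Kri19} M.~Krivelevich, \emph{Expanders -- how to find them, and what to find in them}, in Surveys in Combinatorics 2019, Cambridge University Press, 2019.

\bibitem{LNSZ} K.~Li, P.~Nowak, J.~\v{S}pakula and J.~Zhang, \emph{Quasi-local algebras and asymptotic expanders}, Groups Geom. Dyn. 15 (2021), 655--682.

\bibitem{LVZ} K.~Li, F.~Vigolo and J.~Zhang, \emph{Asymptotic expansion in measure and strong ergodicity}, arXiv:2005.05697.

\bibitem{LVZ2} K.~Li, F.~Vigolo and J.~Zhang, \emph{A Markovian and Roe-algebraic approach to asymptotic expansion in measure}, arXiv:2008.12572.

\bibitem{LWZ} X.~Lu, Q.~Wang and J.~Zhang, \emph{Asymptotic expansion for groupoids and Roe type algebras}, arXiv:2506.16772.

\bibitem{Mar18} A.~Marrakchi, \emph{Strongly ergodic actions have local spectral gap}, Proc. Amer. Math. Soc. 146 (2018); arXiv:1707.00438.

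\bibitem{Sch80} K.~Schmidt, \emph{Asymptotically invariant sequences and an action of $SL(2,\mathbb Z)$ on the $2$-sphere}, Israel J. Math. 37 (1980), 193--208.

\bibitem{Sch81} K.~Schmidt, \emph{Amenability, Kazhdan's property T, strong ergodicity and invariant means for ergodic group-actions}, Ergodic Theory Dynam. Systems 1 (1981), 223--236.

\bibitem{Vig19} F.~Vigolo, \emph{Measure expanding actions, expanders and warped cones}, Trans. Amer. Math. Soc. 371 (2019), 1951--1979.

\end{thebibliography}

\end{document}
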